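\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\textup{-}}

\begin{document}
\title{Almost Optimal Functional Batch Codes for an Arbitrary Number of Requests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \emph{functional $k$-batch code} of dimension $s$, each server holds a linear combination of $s$ information bits, and any $k$ requested combinations can be read from disjoint sets of servers. Let $FB(s,k)$ be the least number of servers in such a code. Yohananov and Yaakobi showed that $2^s-1$ servers support $\lfloor\frac56 2^{s-1}\rfloor-s$ requests, and the recent proof of the functional batch conjecture determines $FB(s,k)$ whenever $2^{s-1}$ divides $k$. This paper determines $FB(s,k)$ for all $s$ and $k$, up to an additive error of order $s2^{s/2}$. If $k=(t+\alpha)2^{s-1}$, where $t$ is an integer and $0\le\alpha<1$, then
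\[
FB(s,k)=t(2^s-1)+\big(\sqrt{1+3\alpha}-1\big)2^s+O(s2^{s/2}),
\]
with an absolute implied constant. The error term is best possible up to the factor $s$, and the same formula holds for functional PIR codes. In particular, the optimal number of servers for $\lfloor\frac56 2^{s-1}\rfloor-s$ requests is $(\sqrt{7/2}-1+o(1))2^s$. The construction is based on randomly punctured Hadamard codes.
\end{abstract}

\section{Introduction}

Batch codes were introduced by Ishai et al.~\cite{Ishai} in order to let many users read stored data at once without overloading any server. In the \emph{functional} version, due to Zhang, Etzion and Yaakobi~\cite{Zhang}, both the stored bits and the requests are linear combinations of $s$ information bits. An $FB\bs(n,s,k)$ code has $n$ servers and answers every multiset of $k$ requests from pairwise disjoint sets of servers. An $FP\bs(n,s,k)$ code, or \emph{functional private information retrieval (PIR)} code, has to do so only when all $k$ requests are equal. The basic problem is to find the smallest possible lengths, $FB(s,k)$ and $FP(s,k)$.

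For large $k$, most of the work has concerned the conjecture of~\cite{Zhang} that $FB(s,2^{s-1})=2^s-1$. The main result of Yohananov and Yaakobi~\cite{YY} is a construction of $FB\bs(2^s-1,s,\lfloor\frac56 2^{s-1}\rfloor-s)$ codes. They also proved that $FB(s,2^s)=2^{s+1}-2$; see also~\cite{HKRS}. It was observed in~\cite{KRS} that a rainbow matching theorem of~\cite{CPS} raises the number of requests to $2^{s-1}-O(2^{15s/16})$. Zabokritskiy (Yohananov)~\cite{Zab} then settled the conjecture by proving a pairing conjecture of Balister, Gy\H{o}ri and Schelp~\cite{BGS}. As a result, $FB(s,k)$ is known for every multiple $k$ of $2^{s-1}$~\cite{EZ}.

All of these binary codes store every nonzero vector, so they do not tell how many servers can be saved when there are fewer requests. For example, the optimal length for $\lfloor\frac56 2^{s-1}\rfloor-s$ requests has, to our knowledge, remained unknown even asymptotically. This paper finds the whole trade-off between the length and the number of requests, up to $O(s2^{s/2})$ servers. Below $2^{s-1}$ requests, our code is a random subset of the columns of the Hadamard code, together with a short auxiliary code. It uses almost as many recovery sets of size two as the worst request allows, and it splits almost all the other servers into recovery sets of size three.

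Several earlier ideas are used. The lower bound refines the counting of small recovery sets in~\cite{Zhang,KRS}. The construction takes the theorem of~\cite{Zab} and a rainbow matching theorem of Aharoni et al.~\cite{ABCHS} as black boxes. It moves pairs of servers along alternating paths, which is the reordering operation on $x$-type graphs from~\cite{YY} and is related to an argument of Hall~\cite{Hall}. Applying such moves at random to short pieces of paths is in the spirit of swap rounding~\cite{CVZ} and of the swap-or-not shuffle~\cite{HMR}.

Section~\ref{sec:defs} gives the definitions, the known results and the statement of our theorem. The lower bounds are proved in Section~\ref{sec:lower}, and the construction is given in Section~\ref{sec:cons}. Section~\ref{sec:conc} lists what remains open.

\section{Definitions}\label{sec:defs}

Let $[n]=\{0,1,\dots,n-1\}$. Throughout the paper,
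\[
V=\F_2^s,\qquad N=2^s,\qquad \Lambda=s\sqrt N .
\]
A \emph{pair} is a subset of $V$ of size two, and its \emph{sum} is the sum of its elements. The translates $e+x$ of a pair $e$ are exactly the pairs having the same sum as $e$.

\begin{definition}
A \textbf{code} of length $n$ is a list $g_0,\dots,g_{n-1}$ of nonzero vectors of $V$, called \textbf{servers}. A \textbf{request} is a nonzero vector $v\in V$, and a \textbf{recovery set} for $v$ is a set $R\subseteq[n]$ with $\sum_{j\in R}g_j=v$. A multiset of requests is \textbf{served} if its members have pairwise disjoint recovery sets. The code is an $FB\bs(n,s,k)$ code if it serves every multiset of $k$ requests, and an $FP\bs(n,s,k)$ code if it serves every multiset of $k$ equal requests. The least lengths of such codes are $FB(s,k)$ and $FP(s,k)$, respectively.
\end{definition}

When the servers are distinct, we identify the code with a subset of $V$. This subset may contain the zero vector, since deleting it changes no recovery sum. Clearly $FP(s,k)\le FB(s,k)$, and placing two codes side by side shows that $FB(s,k)$ is subadditive in $k$.

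The next theorem collects the known results that are relevant here. Parts (b)--(d) are used in our proofs.

\begin{theorem}\label{th:known}
The following statements hold.
\begin{enumerate}[(a)]
\item $FB(s,\lfloor\frac56 2^{s-1}\rfloor-s)\le 2^s-1$~\cite{YY}.
\item If $s\ge2$ and $v_0,\dots,v_{N/2-1}$ are nonzero vectors of $V$ whose sum is zero, then $V$ has a partition into pairs $e_0,\dots,e_{N/2-1}$ such that $e_i$ has sum $v_i$~\cite[Th.~1.1]{Zab}.
\item $FB(s,t2^{s-1})=t(2^s-1)$ for all positive integers $s,t$~\cite[Cor.~1.2]{EZ}.
\item Given $3P-2$ matchings of size $P$ in a graph, not necessarily distinct, one can choose $P$ of them and one edge from each so that the chosen edges are disjoint~\cite{ABCHS}.
\end{enumerate}
\end{theorem}

\begin{definition}
Write $k=(t+\alpha)2^{s-1}$ with an integer $t\ge0$ and $0\le\alpha<1$. Then
\[
\Phi(s,k)=t(2^s-1)+\big(\sqrt{1+3\alpha}-1\big)2^s .
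\]
\end{definition}

Our results are as follows.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ for which the following statements hold.
\begin{enumerate}[(a)]
\item $FP(s,k)\ge\Phi(s,k)-1$ for all positive integers $s,k$.
\item $FB(s,k)\le\Phi(s,k)+Cs2^{s/2}$ for all positive integers $s,k$.
\item If $s$ is large and $k=\lfloor 2^{s/2}/4\rfloor$, then $FP(s,k)\ge\Phi(s,k)+2^{s/2}/9$.
\end{enumerate}
\end{theorem}

Let us compare this with Theorem~\ref{th:known} for $k=\alpha2^{s-1}$, where $0<\alpha<1$ is fixed. Deleting a server costs at most one request, so Theorem~\ref{th:known}(c) gives $FB(s,k)\le\frac{1+\alpha}{2}2^s$. The counting bound of~\cite{KRS,EZ} gives $FB(s,k)\ge\alpha(2^s-1)$. For the number of requests in Theorem~\ref{th:known}(a), these bounds are about $0.917\cdot2^s$ and $0.833\cdot2^s$, whereas Theorem~\ref{th:main} gives
\[
FB\big(s,\lfloor\tfrac56 2^{s-1}\rfloor-s\big)=\big(\sqrt{7/2}-1\big)2^s+O(s2^{s/2}),\qquad \sqrt{7/2}-1=0.8708\ldots
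\]
In general, $FB(s,k)=(1+o(1))\Phi(s,k)$ whenever $k/(s2^{s/2})\to\infty$. Moreover, $FB(s,k)-FP(s,k)=O(s2^{s/2})$ for all $k$, so arbitrary requests need few more servers than equal ones. By part (c), the error term in part (b) cannot be replaced by $o(2^{s/2})$.

We will also use Vizing's theorem and the concentration inequalities of Hoeffding (with and without replacement), Bernstein and McDiarmid; see~\cite{Hoeffding,BLM}. Table~\ref{tab} lists the notation of the construction.

\begin{table}[h]
\caption{Notation}\label{tab}
\centering
\begin{tabular}{lll}
\hline
Notation & Meaning & Defined in\\
\hline
$\eps,\delta,m,K,r_0,J,T$ & Parameters of the algorithms & \eqref{eq:par1}, \eqref{eq:par2}\\
$\nu_X(Y)$ & Maximum number of disjoint pairs in $Y$ with distinct sums in $X$ & Def.~\ref{def:test}\\
$Q$ & A test & Def.~\ref{def:test}\\
$L,U$ & Unused servers and unserved requests & Def.~\ref{def:adm}\\
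$\rho,\beta,b,h,p$ & The density of the code and derived quantities & \eqref{eq:rho}\\
$A$ & The set of servers & Claim~\ref{cl:A}\\
\hline
\end{tabular}
\end{table}

\section{A Lower Bound on the Length of $FP\bs(n,s,k)$ Codes}\label{sec:lower}

In this section we prove parts (a) and (c) of Theorem~\ref{th:main}. Fix an $FP\bs(n,s,k)$ code. For each $v\ne0$, fix $k$ disjoint recovery sets for $v$, and let $k_i(v)$ be the number of those having size $i$. Let $g(x)=(2x+x^2)/3$. This is an increasing bijection of $[0,1]$, whose inverse is $\alpha\mapsto\sqrt{1+3\alpha}-1$.

\begin{lemma}\label{lem:count}
If $n=\tau(N-1)+a$ with integers $\tau\ge0$ and $0\le a<N-1$, then $k\le\big(\tau+g(\frac{a+1}{N})\big)\frac N2$.
\end{lemma}

\begin{IEEEproof}
Since the recovery sets for $v$ are disjoint, $3k\le n+2k_1(v)+k_2(v)$. Let $f(x)$ be the number of servers equal to $x$, and let $n_j$ be the number of vectors $x$ with $f(x)\ge j$. Then $\sum_vk_1(v)\le n$ and
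\[
\sum_vk_2(v)\le\sum_{\{x,y\}}\min\{f(x),f(y)\}=\sum_{j\ge1}\binom{n_j}{2}\le\tau\binom{N-1}{2}+\binom a2 .
\]
The last step holds by convexity, as $n_j\le N-1$ and $\sum_jn_j=n$. Averaging over the $N-1$ values of $v$ gives
\[
3k\le\frac{3\tau N}{2}+a+\frac{a(a+3)}{2(N-1)} .
\]
Since $a+1\le N-1$,
\[
\frac{a(a+3)}{2(N-1)}=\frac{(a+1)^2}{2N}+\frac{(a+1)^2}{2N(N-1)}+\frac{a-1}{2(N-1)}\le\frac{(a+1)^2}{2N}+1 .
\]
The lemma follows because $a+1+\frac{(a+1)^2}{2N}=\frac{3N}{2}g(\frac{a+1}{N})$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}(a) and (c)]
Let $k=(t+\alpha)N/2$, and let $\tau,a$ be as in Lemma~\ref{lem:count}. If $\tau>t$, then $n\ge(t+1)(N-1)\ge\Phi(s,k)-1$. Otherwise, since $g(\frac{a+1}{N})<1$, the lemma forces $\tau=t$ and $a+1\ge(\sqrt{1+3\alpha}-1)N$. This proves (a).

For (c), disjointness gives $4k\le n+3k_1(v)+2k_2(v)+k_3(v)$, and $\sum_vk_i(v)\le\binom ni$. Suppose that $n\le7k/2$. Averaging over $v$ and using $k^2\le N/16$, we get
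\[
\frac k2\le\frac{3n+n^2+n^3/6}{N-1}\le\frac{343}{768}k+O(1),
\]
which is false for large $s$. Hence $n>7k/2$, while $\Phi(s,k)\le\frac32\alpha N=3k$.
\end{IEEEproof}

\section{A Construction of $FB\bs(\Phi(s,k)+O(s2^{s/2}),s,k)$ Codes}\label{sec:cons}

In this section we prove Theorem~\ref{th:main}(b). A random set $A\subseteq V$ of density $\rho$ contains about $p=\rho^2N/2$ pairs with any given sum. If $p$ requests are served by pairs and the rest of $A$ is split into triples, then $(\rho N+p)/3=g(\rho)N/2$ requests are served, which matches Lemma~\ref{lem:count}. The difficulty is to choose the pairs so that the remaining servers can be split into triples with prescribed sums. Our first algorithm performs this splitting for every set that passes a fixed family of tests. Our second algorithm is used to find pairs that leave such a set.

We fix
\begin{equation}\label{eq:par1}
\eps=\tfrac1{200},\qquad \delta=\tfrac{\eps^2}{40},\qquad m=\lfloor\eps\sqrt N\rfloor,\qquad K=\lceil\eps^{-5}\sqrt N\rceil,\qquad r_0=\lceil2\eps^{-2}Ks\rceil,
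\end{equation}
and, for a sufficiently large absolute constant $C_1$,
\begin{equation}\label{eq:par2}
J=\lceil C_1\Lambda\rceil,\qquad T=\lceil J\ln(1/\delta)\rceil .
\end{equation}
Thus $r_0,J,T=O(\Lambda)$, and we may assume that $T\ge3\Lambda+100K+3$. Until Section~\ref{sec:finish}, $s$ is assumed to exceed a suitable absolute constant.

\subsection{Representative Sets}

\begin{definition}\label{def:test}
For $X\subseteq V\setminus\{0\}$ and $Y\subseteq V$, let $\nu_X(Y)$ be the largest number of disjoint pairs in $Y$ whose sums are distinct elements of $X$. A \textbf{test} is either $V$ or a set
\[
Q(X,Y)=\{y\in V:\nu_X(Y\cup\{y\})>\nu_X(Y)\},\qquad |X|=K,\quad |Y|<m .
\]
A nonempty set $R\subseteq V$ is \textbf{$\eta$-representative} if $|R\cap Q|/|R|\ge|Q|/N-\eta$ for every test $Q$.
\end{definition}

There are at most $N^{2K}$ tests. Adding a point raises $\nu_X$ by at most one, so
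\begin{equation}\label{eq:incr}
\nu_X(Y\cup\{y\})=\nu_X(Y)+\mathbf 1[y\in Q(X,Y)] .
\end{equation}
We first show that a random block of $m$ points can be paired almost perfectly, whatever $X$ is.

\begin{claim}\label{cl:uniform}
Let $X\subseteq V\setminus\{0\}$ have size $K$, and let $y_i$, $i\in[m]$, be independent and uniform in $V$. Then $\E\,\nu_X(\{y_i:i\in[m]\})\ge(\frac12-2\eps)m$.
\end{claim}

\begin{IEEEproof}
Join $i,j\in[m]$ by an edge if $y_i+y_j\in X$, and put $D=(m-1)K/N\ge\eps^{-4}/2$. Call an edge $\{i,j\}$ \emph{good} if both of its ends have degree at most $(1+\eps)D+1$, and no other $2$-subset $\{i',j'\}$ of $[m]$ has $y_{i'}+y_{j'}=y_i+y_j$.

Condition on $y_i,y_j$ with $y_i+y_j\in X$. The number of further neighbors of $i$ is binomial, with mean and variance at most $D$, and the same holds for $j$. By Chebyshev's inequality, the degree condition fails with probability at most $2/(\eps^2D)\le4\eps^2$. Every other $2$-subset has the sum $y_i+y_j$ with probability $1/N$, so the second condition fails with probability at most $m^2/N\le\eps^2$. The expected number of good edges is therefore at least $(1-\eps)mD/2$.

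By Vizing's theorem, the good edges split into at most $(1+\eps)D+2\le(1+2\eps)D$ matchings. Good edges have distinct sums. Also, if $\{i,j\}$ is good, then $y_l\ne y_i$ for all $l\notin\{i,j\}$, since otherwise $\{l,j\}$ would have the same sum. Hence a matching of good edges gives disjoint pairs of points, and the expectation in the claim is at least $\frac{1-\eps}{1+2\eps}\cdot\frac m2\ge(\frac12-2\eps)m$.
\end{IEEEproof}

\begin{lemma}\label{lem:block}
Let $R$ be $3\eps$-representative with $|R|\ge m$, and let $X\subseteq V\setminus\{0\}$ have size $K$. A uniformly random $m$-subset $Y$ of $R$ satisfies $\nu_X(Y)\ge0.47m$ with probability at least $1-e^{-2\eps^2m}$.
\end{lemma}

\begin{IEEEproof}
Start with the points $y_i$ of Claim~\ref{cl:uniform}, and replace them one at a time by independent uniform points of $R$. At each replacement, condition on the other $m-1$ points. By~\eqref{eq:incr} and the assumption on $R$, the expectation of $\nu_X$ drops by at most $3\eps$. Thus, for $m$ independent uniform points of $R$, the expectation is at least $(\frac12-5\eps)m$.

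Changing one point changes $\nu_X$ by at most one. By McDiarmid's inequality, $\nu_X\ge(\frac12-6\eps)m=0.47m$ with the stated probability. Finally, the set of sampled points can be extended at random to a uniform $m$-subset of $R$, and this does not decrease $\nu_X$.
\end{IEEEproof}

\subsection{The First Algorithm}

The first algorithm receives a set $L$ of servers, a multiset $U$ of requests, and a number $d$. It serves about $d$ requests by pairs, and then uses almost all of the remaining servers in triples.

\begin{definition}\label{def:adm}
The input $(L,U,d)$ is \textbf{admissible} if
\begin{enumerate}[(a)]
\item $L$ is $2\eps$-representative and $|L|\ge8r_0$;
\item $0\le d\le|L|/3$;
\item for every set $W$ of fewer than $K$ vectors, at least $d$ requests of $U$ lie outside $W$.
\end{enumerate}
\end{definition}

The algorithm reads $L$ in blocks of $m$ points. Points that are not used at once wait in a buffer $F$, and each triple consists of one buffered point and two new points. All choices after Step~1 are made by a fixed deterministic rule, and the choice of $X$ does not depend on the block $Y$.

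\begin{algorithm}[h]
\caption{\emph{ServeBlocks}$(L,U,d)$}
\begin{algorithmic}[1]
\State Order $L$ uniformly at random, and set $F\leftarrow\emptyset$
\While{at least $r_0$ points are unread and at least $K$ requests are unserved}
\State Read the set $Y$ of the next $m$ points
\If{fewer than $d$ requests have been served}
\State Let $X$ consist of $K$ distinct values of unserved requests\label{st:X1}
\State Serve $\nu_X(Y)$ requests by disjoint pairs in $Y$
\ElsIf{$|F|\ge2K$}
\State Take $K$ unserved requests $v_i$ and distinct $f_i\in F$ such that the $v_i+f_i$ are distinct and nonzero\label{st:X2}
\State Let $X=\{v_i+f_i:i\in[K]\}$, and find $\nu_X(Y)$ disjoint pairs in $Y$ with distinct sums in $X$
\State For each such pair $e$, with sum $v_i+f_i$, serve $v_i$ by $e\cup\{f_i\}$ and remove $f_i$ from $F$
\EndIf
\State Add the unused points of $Y$ to $F$
\EndWhile
\end{algorithmic}
\end{algorithm}

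Step~\ref{st:X1} is possible by Definition~\ref{def:adm}(c). In Step~\ref{st:X2}, the points $f_i$ can be chosen one by one, since each choice has to avoid at most $2K-1$ points.

\begin{lemma}\label{lem:serve}
If $(L,U,d)$ is admissible, then at least $\min\{|U|,(|L|+d)/3\}-r_0$ requests of $U$ can be served by disjoint subsets of $L$ of size two or three.
\end{lemma}

\begin{IEEEproof}
For $r\ge r_0$, the last $r$ points of the order form a uniform $r$-subset of $L$. By Hoeffding's inequality, the fraction of them in a given test falls below the corresponding fraction for $L$ by more than $\eps$ with probability at most $e^{-2\eps^2r}\le N^{-4K}$. Hence, with probability $1-o(1)$, all these sets are $3\eps$-representative.

The points read before a round determine the unread set and $X$. Given these points, $Y$ is a uniform $m$-subset of the unread set. There are at most $N$ rounds, and $Ne^{-2\eps^2m}=o(1)$. By Lemma~\ref{lem:block}, there is therefore an order for which $\nu_X(Y)\ge0.47m$ in every round that defines $X$. Fix such an order.

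If the algorithm stops with fewer than $K$ unserved requests, we are done, as $K\le r_0$. So assume that it stops with fewer than $r_0$ unread points. The rounds that execute Step~\ref{st:X1} come first, and they read at most $d/0.47+m\le3|L|/4$ points. They thus end with at least $d$ requests served, and with
\[
|F|\le0.06\cdot\tfrac34|L|=0.045|L| .
\]
The later rounds read at least $|L|/4-r_0\ge|L|/8$ points. If such a round starts with $|F|\ge2K$, then it changes $|F|$ by $m-3\nu_X(Y)\le-0.41m$. Since $0.41/8>0.045$, one of these rounds starts with $|F|<2K$. From then on, $|F|<2K+m$.

Altogether, fewer than $r_0+2K+m\le2r_0$ points remain unused. If $k_2$ pairs and $k_3$ triples were formed, then
\[
3(k_2+k_3)=(2k_2+3k_3)+k_2\ge|L|-2r_0+d,
\]
which proves the lemma.
\end{IEEEproof}

\subsection{The Second Algorithm}

The second algorithm randomizes a partition of $V$ into pairs $e_i$, $i\in[N/2]$. It preserves the sum of every pair and keeps all but $O(\Lambda)$ of the pairs disjoint. Its input also includes a number $b\ge4T$, a set $B\subseteq V$ with $|B|\le2b$, and a set $Z\subseteq[N/2]$ with $|Z|\le b$.

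Each index is either \emph{live} or \emph{dead}, and the pairs with live indices will always be disjoint. For $x\in V$, join two distinct live indices $i,j$ if $e_i+x$ meets $e_j$. This relation is symmetric and all degrees are at most two, so the resulting graph $G_x$ is a disjoint union of paths and cycles. An index $i$ is \emph{relevant} for $x$ if $i\in Z$, or $i$ is dead, or one of $e_i$ and $e_i+x$ meets $B$.

\begin{algorithm}[h]
\caption{\emph{Shuffle}$((e_i),b,B,Z)$}
\begin{algorithmic}[1]
\State Translate all pairs by one uniformly random vector, and declare all indices live
\For{$j=0,\dots,T-1$}
\State Choose $x\in V$ uniformly at random
\State List the components of $G_x$ one after another, each along its path or cycle, and append the dead indices
\State Cut the list into $J$ intervals, possibly empty, each with at most $7b/J$ relevant indices\label{st:cut}
\State Choose one of the $J$ intervals, $I$, uniformly at random
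\State Declare dead every index of $I$ that has a neighbor in $G_x$ outside $I$
\State Replace $e_i$ by $e_i+x$ for all $i\in I$, live or dead
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{claim}\label{cl:shuffle}
The algorithm is well defined. At its end, at most $4T$ indices are dead, the live pairs are disjoint, and each $e_i$ is uniformly distributed over the translates of its initial value.
\end{claim}

\begin{IEEEproof}
We use induction on the number of iterations. At most $4T\le b$ indices are dead and the live pairs are disjoint, so at most $|Z|+b+2|B|\le6b$ indices are relevant. As $J\le b$, we have $\lceil6b/J\rceil\le7b/J$, and Step~\ref{st:cut} is possible.

At most two components of $G_x$ meet $I$ without being contained in it. Each of them meets $I$ in consecutive vertices, of which only the first and the last can have a neighbor outside $I$. Thus at most four indices die. An index of $I$ that stays live has no neighbor outside $I$, so the live pairs stay disjoint.

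Finally, given the past and $x$, each index lies in $I$ with probability $1/J$. Hence each pair either stays in place or, with probability $1/J$, moves by a uniform vector. This preserves the uniform distribution created in Step~1.
\end{IEEEproof}

A \emph{weight function} assigns a number $w(i,e)\in[0,2]$ to every index $i$ and pair $e$, with $w(i,e)=0$ whenever $i\notin Z$ and $e\cap B=\emptyset$. The next lemma is the main property of the algorithm.

\begin{lemma}\label{lem:tail}
Let $w$ be a weight function, and let $S=\sum_iw(i,e_i)$ at the end of the algorithm. For every $\xi>0$,
\[
\Pr\big[S\le(1-3\delta)\E S-\xi\big]\le\exp\Big(-\frac{\delta J\xi}{14b}\Big).
\]
\end{lemma}

\begin{IEEEproof}
Let $S_j$ be the value of the sum after $j$ iterations. Then $S_{j+1}=S_j-u+u'$, where
\[
u=\sum_{i\in I}w(i,e_i),\qquad u'=\sum_{i\in I}w(i,e_i+x).
\]
Only relevant indices contribute, so $0\le u,u'\le14b/J$. Condition on the first $j$ iterations, and average first over $I$ and then over $x$. The mean of $u$ is $S_j/J$. Since $e_i+x$ is a uniform translate of $e_i$, the mean of $u'$ is $\E S/J$ by Claim~\ref{cl:shuffle}.

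Let $\theta_0=\delta J/(14b)$ and $0\le\theta\le\theta_0$. For $y=\theta(u-u')$ we have $|y|\le\delta$, and so
\[
e^y\le1+y+y^2\le1+\theta(1+\delta)u-\theta(1-\delta)u' .
\]
With $\lambda=1-(1+\delta)/J$, this gives
\[
\E e^{-\theta S_{j+1}}\le e^{-\theta(1-\delta)\E S/J}\;\E e^{-\theta\lambda S_j}.
\]
Apply this for $j=T-1,T-2,\dots,0$ with $\theta=\theta_0,\theta_0\lambda,\dots,\theta_0\lambda^{T-1}$, respectively. Since $S_0\ge0$ and $\lambda^T\le e^{-T/J}\le\delta$, we obtain
\[
\E e^{-\theta_0S}\le\exp\Big(-\theta_0\frac{(1-\delta)(1-\lambda^T)}{1+\delta}\E S\Big)\le e^{-\theta_0(1-3\delta)\E S}.
\]
Markov's inequality completes the proof.
\end{IEEEproof}

\subsection{The Choice of the Servers}

Let $0<k<N/2$, and put
\begin{equation}\label{eq:rho}
\rho=\sqrt{1+6k/N}-1,\qquad\beta=1-\rho,\qquad b=\beta N,\qquad h=\rho\beta N,\qquad p=\rho^2N/2 .
\end{equation}
Then $\Phi(s,k)=\rho N$ and $3k=\rho N+p$. It follows that
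\begin{equation}\label{eq:ids}
k-p=\frac h3,\qquad\frac{\rho N}{3}\le k\le\frac{\rho N}{2},\qquad(1-\rho^2)k\le h,\qquad\frac b2\le\frac N2-k=\frac{(3+\rho)b}{6}\le\frac{2b}{3}.
\end{equation}
Until Section~\ref{sec:finish}, assume that $h\ge C_0\Lambda$, where the absolute constant $C_0$ is large in terms of $C_1$. This forces $s$ to be large, and it allows us to assume that
\begin{equation}\label{eq:large}
10(T+r_0)\le\delta h .
\end{equation}

\begin{claim}\label{cl:A}
There is a set $A\subseteq V$ such that, for every $v\ne0$ and every test $Q$,
\begin{enumerate}[(a)]
\item $\big||A|-\rho N\big|\le\Lambda$ and $\big||A\cap(A+v)|-\rho^2N\big|\le\Lambda$;
\item $|A\cap Q|\ge\rho|Q|-\delta h$ and $|(A\setminus(A+v))\cap Q|\ge\rho\beta|Q|-\delta h$.
\end{enumerate}
\end{claim}

\begin{IEEEproof}
Put each vector in $A$ independently with probability $\rho$. Then $|A\cap(A+v)|/2$ is binomial with parameters $N/2$ and $\rho^2$. By Hoeffding's inequality, each condition in (a) fails with probability at most $2e^{-s^2}$.

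Each quantity in (b) is a sum of independent $0/1$ variables. These are indexed by the points of $Q$ in the first case, and by the pairs with sum $v$ in the second. The means are $\rho|Q|$ and $\rho\beta|Q|$, and both variances are at most $h$. By Bernstein's inequality, each condition in (b) fails with probability at most $e^{-\delta^2h/3}$, which is at most $N^{-4K}$ for large $C_0$. A union bound proves the claim.
\end{IEEEproof}

Fix such a set $A$, and then let $M$ be an arbitrary multiset of $k$ requests.

\begin{definition}
A \textbf{pair solution} serves some number $P$ of the requests of $M$ by disjoint pairs in $A$. Let $L$ be the set of unused points of $A$, and let $U$ be the multiset of unserved requests. The pair solution is \textbf{extendable} if there is a number $d$ such that $(L,U,d)$ is admissible and $P+d\ge p-5T$.
\end{definition}

The next two subsections show that an extendable pair solution always exists.

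\subsection{The $\rho\le\eps$ Case}

\begin{lemma}\label{lem:small}
If $\rho\le\eps$, then $M$ has an extendable pair solution.
\end{lemma}

\begin{IEEEproof}
Let $P=\max\{0,\lfloor p-\Lambda/2\rfloor\}$ and $d=0$. By Claim~\ref{cl:A}(a), the pairs in $A$ with any given sum form a matching of size at least $P$. Since $k\ge\rho N/3\ge3P$, Theorem~\ref{th:known}(d) gives a pair solution with $P$ pairs. It uses at most $\rho^2N\le\eps\rho N$ points. Hence, for every test $Q$,
\[
|L\cap Q|\ge\rho N\big(|Q|/N-\delta-\eps\big),\qquad|L|\le(1+\delta)\rho N .
\]
As $2\delta\le\eps$, the set $L$ is $2\eps$-representative. Taking $Q=V$ gives $|L|\ge h/2\ge8r_0$. The remaining conditions are immediate.
\end{IEEEproof}

\subsection{The $\rho>\eps$ Case}

Here we extend $M$ to a list of $N/2$ vectors, partition $V$ accordingly, shuffle the partition, and keep the pairs that land in $A$. Frequent requests get extra copies in the list, to make up for the pairs that are lost. If this does not fill the list, then many different requests remain unserved, and the first algorithm supplies the missing pairs.

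\begin{lemma}\label{lem:large}
If $\rho>\eps$, then $M$ has an extendable pair solution.
\end{lemma}

\begin{IEEEproof}
\textbf{Step 1: The list.} Let $\mu_v$ be the multiplicity of $v$ in $M$. Call $v$ \emph{heavy} if $\mu_v\ge k/(100K)$, and \emph{light} otherwise. There are at most $100K$ heavy vectors. Let $k_H$ and $k_L$ be the numbers of heavy and light requests, counted with multiplicity. Put $\gamma_1=(1-\beta/2)/\rho^2\ge1$. By~\eqref{eq:ids} we have $k<N/2-2$, so there is a largest $\gamma\in[1,\gamma_1]$ with
\[
\gamma k_H+k_L\le N/2-2 .
\]
Form a list consisting of $\lfloor\gamma\mu_v\rfloor$ copies of every heavy $v$, and of all the light requests. Let its length be $N/2-z$. Then
\begin{equation}\label{eq:z}
2\le z\le N/2-k\le2b/3,\qquad z\le N/2-\gamma k_H-k_L+100K .
\end{equation}
Every vector is a sum of two nonzero vectors. Hence we can append $z$ nonzero \emph{fillers} so that the whole list has sum zero. Let $Z$ be the set of their indices, and let $B=V\setminus A$, so that $|B|\le b+\Lambda\le2b$. Take the partition given by Theorem~\ref{th:known}(b) and apply \emph{Shuffle} to it. A final pair with sum $v$ lies in $A$ with probability
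\begin{equation}\label{eq:pi}
\pi_v=|A\cap(A+v)|/N,\qquad\text{where}\quad|\pi_v-\rho^2|\le\Lambda/N\le\delta\beta .
\end{equation}

\textbf{Step 2: The outcome of the shuffle.} Each of the following sums comes from a weight function, and we attach a value of $\xi$ to each.
\begin{enumerate}[(i)]
\item For a heavy $v$, let $S_v$ count the indices $i\notin Z$ for which $e_i$ has sum $v$ and $e_i\not\subseteq A$. Take $\xi=\beta\mu_v/4\ge h/(1200K)$.
\item For a test $Q$, let $S_Q$ be the sum of $|e_i\cap A\cap Q|$ over all $i$ such that $i\in Z$ or $e_i\not\subseteq A$. Take $\xi=\delta h$.
\item For a set $W$ of fewer than $K$ vectors, let $S'_W$ count the light requests outside $W$ whose pairs are not contained in $A$. Take $\xi=\delta h$.
\end{enumerate}
We have $h/b=\rho>\eps$. So, if $C_1$ is large, the bound in Lemma~\ref{lem:tail} is at most $N^{-3}$ in (i), and at most $N^{-4K}$ in (ii) and (iii). The numbers of sums of the three kinds are at most $N$, $N^{2K}$ and $N^K$. Thus, with probability greater than $1-1/N$, all of them satisfy
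\begin{equation}\label{eq:all}
S\ge(1-3\delta)\E S-\xi .
\end{equation}

The number of indices $i\notin Z$ with $e_i\not\subseteq A$ has mean at most $N/2$. By Markov's inequality, it is smaller than its mean plus one with probability at least $1/(N/2+1)\ge1/N$. Fix an outcome in which this event and all the inequalities~\eqref{eq:all} hold.

Select the pairs $e_i\subseteq A$ for which $i$ is live and $i\notin Z$. They are disjoint, and by~\eqref{eq:pi} their number $P$ satisfies
\begin{equation}\label{eq:P}
P\ge(N/2-z)(\rho^2-\Lambda/N)-1-4T\ge p-\rho^2z-\Lambda-1-4T .
\end{equation}

\textbf{Step 3: The selected pairs form a pair solution.} We must check that at most $\mu_v$ selected pairs have sum $v$. This is clear for a light $v$. Let $v$ be heavy and let $n_v=\lfloor\gamma\mu_v\rfloor$, so that $\E S_v=n_v(1-\pi_v)$. By~\eqref{eq:pi}, $1-\pi_v\le3\beta$. Hence, by~\eqref{eq:all}, the number of selected pairs with sum $v$ is at most
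\begin{align*}
n_v-S_v&\le n_v\big(\pi_v+3\delta(1-\pi_v)\big)+\frac{\beta\mu_v}{4}
\le\gamma_1\mu_v(\rho^2+10\delta\beta)+\frac{\beta\mu_v}{4}\\
&\le\mu_v\Big(1-\frac\beta2+\frac{10\delta\beta}{\eps^2}+\frac\beta4\Big)=\mu_v .
\end{align*}
Let $L$ and $U$ be the unused points and the unserved requests of this pair solution.

\textbf{Step 4: $L$ is representative.} Put $\ell=h+2\rho^2z$. By~\eqref{eq:z} we have $\rho^2z\le2h/3$, so $h\le\ell\le3h$. Let $Q$ be a test and let $q=|Q|/N$. A given point lies in a uniform translate of a pair with probability $2/N$. Therefore Claim~\ref{cl:A}(b) gives
\[
\E S_Q\ge\frac2N\Big[\Big(\frac N2-z\Big)(\rho\beta|Q|-\delta h)+z(\rho|Q|-\delta h)\Big]=q\ell-\delta h .
\]
The live indices contribute distinct points of $L\cap Q$ to $S_Q$, and the dead indices contribute at most $8T$. By~\eqref{eq:large} and~\eqref{eq:all},
\begin{equation}\label{eq:LQ}
|L\cap Q|\ge(1-3\delta)(q\ell-\delta h)-\delta h-8T\ge q\ell-12\delta h .
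\end{equation}
On the other hand, \eqref{eq:P} gives
\[
|L|=|A|-2P\le\ell+3\Lambda+2+8T\le\ell+\delta h .
\]
Thus $|L\cap Q|/|L|\ge q-13\delta\ge q-2\eps$. Taking $Q=V$ in~\eqref{eq:LQ} also shows that $|L|\ge h/2\ge8r_0$ and that $|L|\ge3\rho^2z$.

\textbf{Step 5: The choice of $d$.} Suppose first that $\gamma<\gamma_1$. Then $\gamma k_H+k_L=N/2-2$, so $z\le100K+2$ by~\eqref{eq:z}. Hence $P\ge p-5T$ by~\eqref{eq:P}, and $d=0$ works.

Now suppose that $\gamma=\gamma_1$, and take $d=\rho^2z$. Then $P+d\ge p-5T$ and $d\le|L|/3$, so only Definition~\ref{def:adm}(c) remains. By~\eqref{eq:ids}, \eqref{eq:large} and~\eqref{eq:z},
\begin{align*}
d&\le p-(1-\beta/2)k_H-\rho^2k_L+100K\\
&=(1-\rho^2)k_L-\frac h3+\frac{\beta k_H}{2}+100K\le(1-\rho^2)k_L-\frac h{13},
\end{align*}
where we used $\beta k_H/2\le h/4$. A set $W$ of fewer than $K$ vectors contains at most $k/100$ light requests. Hence, by~\eqref{eq:ids} and~\eqref{eq:pi},
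\[
\E S'_W\ge(1-\rho^2)k_L-\frac h{100}-\Lambda .
\]
Since $(1-\rho^2)k_L\le h$, inequality~\eqref{eq:all} gives
\[
S'_W\ge(1-\rho^2)k_L-\frac h{100}-5\delta h\ge d .
\]
The requests counted by $S'_W$ are unserved and lie outside $W$, as required.
\end{IEEEproof}

\subsection{Completing the Code}\label{sec:finish}

The previous results combine as follows.

\begin{lemma}\label{lem:most}
Let $0<k<N/2$ and $h\ge C_0\Lambda$. From any multiset of $k$ requests, the set $A$ serves all but $O(\Lambda)$.
\end{lemma}

\begin{IEEEproof}
Take an extendable pair solution from Lemma~\ref{lem:small} or Lemma~\ref{lem:large}, and apply Lemma~\ref{lem:serve} to $(L,U,d)$. The total number of served requests is at least
\[
P+\min\Big\{k-P,\frac{|A|-2P+d}{3}\Big\}-r_0=\min\Big\{k,\frac{|A|+P+d}{3}\Big\}-r_0 .
\]
The lemma follows since $|A|+P+d\ge\rho N+p-\Lambda-5T=3k-O(\Lambda)$.
\end{IEEEproof}

The few remaining requests are passed to an auxiliary code.

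\begin{claim}\label{cl:aux}
For all $s\ge2$ and $k\ge1$, $FB(s,k)\le4k+3\sqrt N$.
\end{claim}

\begin{IEEEproof}
Write $V=V_1\oplus V_2$, with dimensions $s_1=\lfloor s/2\rfloor$ and $s_2=\lceil s/2\rceil$. By Theorem~\ref{th:known}(c), there is a code in $V_i$ of length
\[
\lceil k/2^{s_i-1}\rceil(2^{s_i}-1)\le2k+2^{s_i}
\]
that serves any $k$ requests from $V_i$. Serve the two components of each request separately, using the empty set for a zero component. The claim follows from $2^{s_1}+2^{s_2}\le3\sqrt N$.
\end{IEEEproof}

We can now prove the main result.

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}(b)]
By Theorem~\ref{th:known}(c) and subadditivity, it suffices to treat $0<k<N/2$. Then $s\ge2$ and $\Phi(s,k)=\rho N$, in the notation of~\eqref{eq:rho}.

\textbf{Case 1:} $h\ge C_0\Lambda$. Use the servers $A\setminus\{0\}$, together with the code of Claim~\ref{cl:aux} for the $O(\Lambda)$ requests left by Lemma~\ref{lem:most}. The length is $\rho N+O(\Lambda)$.

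\textbf{Case 2:} $h<C_0\Lambda$ and $\rho\le1/2$. Then $k\le\rho N/2\le h$, and Claim~\ref{cl:aux} gives $FB(s,k)=O(\Lambda)$.

\textbf{Case 3:} $h<C_0\Lambda$ and $\rho>1/2$. Then $\beta N\le2h$, and Theorem~\ref{th:known}(c) gives $FB(s,k)<N=\rho N+O(\Lambda)$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

We proved that, for all $s$ and $k$,
\[
\Phi(s,k)-1\le FP(s,k)\le FB(s,k)\le\Phi(s,k)+O(s2^{s/2}).
\]
This determines both lengths asymptotically whenever $k$ is much larger than $s2^{s/2}$. The largest value of $FB(s,k)-\Phi(s,k)$ over all $k$ has order between $2^{s/2}$ and $s2^{s/2}$, and we have not closed this gap. In our proof the factor $s$ comes from union bounds, mainly the one over all tests. It also remains open to find explicit codes of this length, and to decide whether $FB(s,k)=FP(s,k)$ holds exactly in this range.

\end{document}
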